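\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{\square}
\newcommand{\Dm}{\lozenge}
\newcommand{\I}{\preccurlyeq}
\newcommand{\fofs}{\mathsf{FOFS}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\ser}{\mathbf{D}}
\newcommand{\BF}{\mathbf{BF}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\nats}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}

\title{First-Order Fischer Servi Logics of Horn Frame Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which extensions of first-order Fischer Servi logic by Horn--Scott--Lemmon axioms, with or without seriality, are complete for birelational semantics with expanding domains. Each extension is complete, or becomes complete after one further scheme is added, or has a frame class whose logic is not finitely axiomatizable. First-order $\mathsf{MIPC}$ is of the first kind, which answers a question of Christensen. In the presence of the Barcan formulas, we obtain completeness for all Horn conditions with tree-shaped premises.
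\end{abstract}

\maketitle

\section{Introduction}
The Fischer Servi logic $\mathsf{FS}$, also called $\mathsf{IK}$, is a standard intuitionistic counterpart of $\mathsf K$ \cite{fs,ps,simpson}. At the propositional level its completeness theory is uniform over a wide range of extensions. Given any collection of \emph{Horn--Scott--Lemmon axioms}
\[\G_{n,k}:\qquad(\Dm^n\B\phi\to\B^k\phi)\land(\Dm^k\phi\to\B^n\Dm\phi),\]
the resulting logic is complete for the frames in which $wR^nu$ and $wR^kv$ imply $uRv$ \cite{simpson,lyon}. The axioms $\mathbf T$, $\mathbf B$, $\mathbf 4$ and $\mathbf 5$ are $\G_{0,0}$, $\G_{1,0}$, $\G_{0,2}$ and $\G_{1,1}$.

Far less is known about quantified versions. Wijesekera \cite{wij} treated a weaker base logic. Christensen \cite{chr} proved strong completeness for the first-order Fischer Servi logic $\fofs$ and for its five extensions by $\ser$, $\mathbf T$ and $\mathbf 4$. The models built there acquire new individuals at each modal step, and the case of Prior's $\mathsf{S5}$-like logic $\mathsf{MIPC}$ is left open. Over classical logic, Tanaka and Ono \cite{to} proved a general completeness theorem in the presence of the Barcan formula. Without it, Shehtman \cite{sheh} showed that quantified $\mathsf{K5}$ and $\mathsf{K45}$ are incomplete, and he completed the former by a single axiom. Lyon and Orlandelli \cite{lo} recently gave nested sequent calculi for the classical quantified logics of all Horn--Scott--Lemmon classes, and remark that they know of no axiomatic completeness theorem covering their range of logics.

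We settle the completeness question for every extension of $\fofs$ by a set of Horn--Scott--Lemmon axioms, with or without seriality (Theorem \ref{main}). A combinatorial criterion divides these sets into three types. In type I the logic is strongly complete. This type includes the six logics of \cite{chr} and first-order $\mathsf{MIPC}$. In type II the logic is incomplete, and one more scheme completes it. In type III the logic is incomplete, and the logic of its frames is not finitely axiomatizable. For a single axiom, $\fofs\oplus\G_{n,k}$ is complete if $nk=0$ and is of type III otherwise. In particular, the Euclidean frames have no finite axiomatization, in contrast with the classical case. We also show that the Barcan formulas remove the obstruction for all Horn conditions with tree-shaped premises (Theorem \ref{barcan}).

Our models are built from trees of theories which are saturated all at once. Reading a labelled tree as a formula, and ordering whole graphs of worlds by inclusion, are ideas of Simpson \cite{simpson}; the same reading underlies the nested sequents of Stra{\ss}burger \cite{str}. Attaching individuals to nodes is familiar from classical calculi such as those of \cite{lo}. The extra scheme in type II, and the device of studying the theorems that hold under a box, are modelled on \cite{sheh}. What we add to this method is a way of moving individuals and subtrees within a tree without affecting derivability, together with models showing when this cannot be done.

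Section \ref{logics} presents the logics and some derivations, and Section \ref{semantics} presents the semantics and the three types. Section \ref{networks} constructs the network model and proves its truth lemma. The completeness theorems are in Section \ref{complete}. Section \ref{incomplete} proves the negative results and assembles the classification.

\section{The Logics}\label{logics}
\subsection{The Language}
As in \cite{chr}, a signature $\sigma$ has a countably infinite set of constants and countably many predicate symbols. Formulas are built from predications and identities $s\approx t$ by means of $\bot,\land,\lor,\to,\B,\Dm,\forall,\exists$. In Section \ref{incomplete} we assume that there are infinitely many unary predicate symbols.

We adjoin a countably infinite set of new constants, called \emph{parameters}. For a set $C$ of parameters, a \emph{$C$-sentence} is a sentence whose parameters all lie in $C$. If $C$ is finite, $\forall C\phi$ and $\exists C\phi$ result from $\phi$ by replacing the members of $C$ with fresh variables and binding these.

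\subsection{The Hilbert Systems}
The axioms of $\fofs$ are those of intuitionistic predicate logic for sentences (vacuous quantifiers allowed), the identity axioms $c\approx c$ and $c\approx c'\to(\phi(c)\to\phi(c'))$ for modal-free $\phi$, and
\begin{gather*}
\B(\phi\land\psi)\leftrightarrow(\B\phi\land\B\psi),\qquad \B\top,\qquad \Dm(\phi\lor\psi)\leftrightarrow(\Dm\phi\lor\Dm\psi),\qquad\neg\Dm\bot,\\
\mathbf{FS1}:\ (\Dm\phi\to\B\psi)\to\B(\phi\to\psi),\qquad \mathbf{FS2}:\ \Dm(\phi\to\psi)\to(\B\phi\to\Dm\psi).
\end{gather*}
The rules are modus ponens, generalization (from $\phi(c)$ infer $\forall x\phi(x)$, where $c$ does not occur in $\phi(x)$), and regularity (from $\phi\to\psi$ infer $\B\phi\to\B\psi$ and $\Dm\phi\to\Dm\psi$).

A \emph{logic} is a set of sentences containing these axioms and closed under these rules, and $\Lg\oplus\Phi$ is the least logic containing $\Lg$ and the instances of the schemes $\Phi$. We write $\Gamma\vdash_\Lg\phi$ if $\bigwedge\Gamma_0\to\phi$ is in $\Lg$ for some finite $\Gamma_0\subseteq\Gamma$. Parameters yield no new theorems over $\sigma$, since those in a derivation can be renamed to unused constants of $\sigma$.

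Besides $\G_{n,k}$ we use the following schemes, where $\beta$ is a fixed sentence and $n\geq1$:
\[\begin{array}{ll}
\ser & \B\phi\to\Dm\phi,\\
\BF^\beta & \Dm(\beta\land\exists x\phi(x))\to\exists x\Dm\phi(x)\quad\text{and}\quad\forall x\B\phi(x)\to\B(\beta\to\forall x\phi(x)),\\
\E_n & \Dm^n\top\to\B\forall x(\B^n\phi(x)\to\phi(x)),\\
\mathbf{NI} & c\approx c'\to\B(c\approx c'),\\
\mathbf{ND} & \Dm(c\approx c')\to c\approx c'.
\end{array}\]
The \emph{Barcan formulas} are $\BF=\BF^\top$. For $S\subseteq\nats^2\cup\{\ser\}$, the logic $\fofs(S)$ extends $\fofs$ by $\G_{n,k}$ for each $(n,k)\in S$, and by $\ser$ if $\ser\in S$.

\subsection{Some Derivations}
We use without comment necessitation, the distribution of $\B$ over implication, and the theorem $\Dm\phi\land\B\psi\to\Dm(\phi\land\psi)$; see \cite[Section 2]{chr}.

\begin{lem}\label{bf}
If a logic contains $\G_{l,0}$ for some $l$, and $\G_{n,k}$ for some $n\geq1$ and some $k$, then it contains $\BF^\beta$ for some $\beta$ of the form $\Dm^i\top$.
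\end{lem}
\begin{proof}
If $l=0$, the chains of implications $\Dm\B\phi\to\Dm^n\B\phi\to\B^k\phi\to\phi$ and $\phi\to\Dm^k\phi\to\B^n\Dm\phi\to\B\Dm\phi$ give $\G_{1,0}$. So assume $l\geq1$, put $\beta=\Dm^{l-1}\top$, and let $c$ be a fresh constant.

From $\phi(c)\to\B^l\Dm\phi(c)$ we get $\exists x\phi\to\B^l\exists x\Dm\phi$. Hence $\Dm(\beta\land\exists x\phi)$ implies $\Dm^l\B\exists x\Dm\phi$, which implies $\exists x\Dm\phi$.

Next let $\chi=\forall x\B\phi$. The sentence $\beta\land\B^{l-1}\Dm\chi$ implies $\Dm^l\B\phi(c)$, hence $\phi(c)$, and by generalization it implies $\forall x\phi$. Since $\chi$ implies $\B\B^{l-1}\Dm\chi$, it implies $\B(\beta\to\forall x\phi)$.
\end{proof}

\begin{lem}\label{tau}
Let $\Lg$ contain $\G_{n,1}$, where $n\geq1$, and put $\tau=\Dm^n\top$.
\begin{enumerate}[\normalfont(1)]
\item $\Lg$ contains $\B\gamma$ for every instance $\gamma$ of $\G_{n-1,0}$.
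\item $\Lg$ contains $\tau\to\Dm\tau$, $\tau\to\B\tau$ and $\tau\to\B(\B^n\phi\to\phi)$.
\item If $\Lg$ also contains $\E_n$, then $\Lg^-=\{\psi:\ \vdash_\Lg\tau\to\B\psi\}$ is a logic containing $\Lg$ and $\G_{n-1,0}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply $\mathbf{FS1}$ to each half of $\G_{n,1}$.

(2) An instance of the second half of $\G_{n,1}$ is $\tau\to\B^n\tau$. So $\tau$ implies $\Dm^n\tau$, and hence $\Dm\tau$. In turn $\Dm\tau$ implies $\Dm(\Dm^{n-1}\top\land\B^{n-1}\B\tau)$, hence $\Dm^n\B\tau$, hence $\B\tau$. The last claim follows from $\tau\to\B\tau$ and (1), since $\tau\land\B^n\phi$ implies $\Dm^{n-1}\B\phi$.

(3) The inclusions and closure under modus ponens are clear. If $\phi\to\psi$ is in $\Lg^-$, then $\tau\to\B\tau$ gives $\vdash_\Lg\tau\to\B\B(\phi\to\psi)$, so $\Lg^-$ is closed under regularity. Suppose $\psi(c)\in\Lg^-$, with $c$ not in $\psi(x)$. Using $\tau\to\B\tau$ we obtain $\vdash_\Lg\tau\to\B^n\psi(c)$. Generalization gives $\vdash_\Lg\tau\to\forall x\B^n\psi$, and so $\vdash_\Lg\tau\to\B\forall x\B^n\psi$. Now $\E_n$ yields $\forall x\psi\in\Lg^-$.
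\end{proof}

\section{Relational Semantics}\label{semantics}
\subsection{Frames and Models}
We use the semantics of \cite{chr}. A \emph{frame} has a set of worlds, a partial order $\I$ and a relation $R$ such that:
\begin{enumerate}[(FC1)]
\item if $wRv\I v'$, then $w\I w'Rv'$ for some $w'$;
\item if $w\I w'$ and $wRv$, then $w'Rv'$ for some $v'\succcurlyeq v$.
\end{enumerate}
Each world has a domain $d(w)$, which grows along $\I$ and $R$, and an equivalence relation $\asymp_w$ on $d(w)$, which grows along $\I$ and interprets $\approx$. A \emph{model} interprets each constant of $\sigma$ by an element common to all domains. It interprets each predicate at $w$ by a relation on $d(w)$ that respects $\asymp_w$ and grows along $\I$. We allow elements of $d(w)$ as names in sentences evaluated at $w$. The clauses for the connectives and quantifiers are Kripke's intuitionistic ones, and
\[w\Vdash\Dm\phi\iff v\Vdash\phi\text{ for some }v\text{ with }wRv,\qquad
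w\Vdash\B\phi\iff v\Vdash\phi\text{ whenever }w\I w'Rv.\]
Truth persists along $\I$.

The frame condition for $\mathbf{NI}$ is that $a\asymp_wb$ implies $a\asymp_vb$ whenever $wRv$ and $a,b\in d(w)$. The condition for $\mathbf{ND}$ is the converse implication. \emph{We fix any subset of $\{\mathbf{NI},\mathbf{ND}\}$, add it to all logics, and impose its conditions on all frames.} Our results hold for each of the four choices, except where noted.

A relation $R$ \emph{satisfies $(n,k)$} if $wR^nu$ and $wR^kv$ imply $uRv$, and it satisfies $\ser$ if it is serial. An \emph{$S$-relation} satisfies all members of $S$, and an \emph{$S$-frame} is a frame whose $R$ is an $S$-relation.

\begin{prop}\label{sound}
$\fofs(S)$ is sound for $S$-frames.
\end{prop}
\begin{proof}
Soundness of $\fofs$, $\ser$, $\mathbf{NI}$ and $\mathbf{ND}$ is in \cite{chr}. By (FC1), $w\Vdash\B^k\phi$ just in case $v\Vdash\phi$ whenever $w\I w'R^kv$. If $w\Vdash\Dm^n\B\phi$ and $w\I w'R^kv$, persistence gives $u\Vdash\B\phi$ with $w'R^nu$. Then $uRv$, so $v\Vdash\phi$. If $w\Vdash\Dm^k\phi$ and $w\I w'R^nu$, persistence gives $v\Vdash\phi$ with $w'R^kv$. Then $uRv$, so $u\Vdash\Dm\phi$.
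\end{proof}

A logic is \emph{strongly complete} for a class of frames if $\Gamma\vdash\phi$ holds whenever $\phi$ is true at every world, of every model on the class, at which $\Gamma$ is true. It is \emph{Kripke incomplete} if some non-theorem is valid on every frame that validates the logic.

Our completeness theorems need only frames of a special form, taken from \cite{simpson}. A frame is \emph{staged} if it arises from a poset of stages $s$ and graphs $(X_s,R_s)$ growing with $s$, as follows. The worlds are the pairs $(s,w)$ with $w\in X_s$; we put $(s,w)\I(s',w)$ for $s\leq s'$, and $(s,w)R(s,v)$ for $wR_sv$. Conditions (FC1) and (FC2) are then automatic.

\subsection{The Three Types}
\begin{defn}
A pair $(n,k)$ is \emph{mixed} if $n,k\geq1$. The set $S$ is \emph{shallow} if $\ser\notin S$ and, for some mixed $(n,k)\in S$, some acyclic $S$-relation has a path of length $\max(n,k)$. We say that $S$ is of
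\begin{itemize}
\item \emph{type I} if it has no mixed pair, or if it is not shallow and contains a pair $(l,0)$;
\item \emph{type II} if it is not shallow, contains no pair $(l,0)$, and contains pairs $(n,1)$ and $(0,j)$ with $n\geq1$ and $j\geq2$;
\item \emph{type III} otherwise.
\end{itemize}
\end{defn}

Loops count as cycles. To test shallowness, one closes a path of length $\max(n,k)$ under the conditions in $S$ and looks for a cycle. The type of a finite set is therefore computable. For example, $\{(1,2),(3,0)\}$ is shallow and so of type III, while adding $\ser$ makes it of type I.

\begin{lem}\label{deep}
Suppose that $S$ is not shallow, $R$ is an $S$-relation, $(n,k)\in S$ is mixed, $wR^nu$ and $wR^kv$. Then $w$ begins an infinite path. If $S$ contains a pair $(l,0)$, then so does $u$.
\end{lem}
\begin{proof}
This is trivial if $\ser\in S$. Otherwise, restrict $R$ to the points of the two given paths. The result is an $S$-relation with a path of length $\max(n,k)$, so it has a cycle. Each of its points is reachable from $w$, which proves the first claim. Each also reaches $v$, because $uRv$. Hence $zR^lv$ for some $z$. If $(l,0)\in S$ then $vRz$, so $v$ lies on a cycle and $u$ begins an infinite path.
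\end{proof}

\begin{lem}\label{same}
Let $R$ satisfy $(n,1)$ and $(0,j)$, where $n\geq1$ and $j\geq2$. If $wR^nz$, then $w$ and $z$ have the same successors.
\end{lem}
\begin{proof}
We first show that if $w$ begins a path $w,z_1,\dots,z_n$ and $wRy$, then $yR^ny$. By $(n,1)$ we have $z_nRz_1$ and $z_nRy$. Thus $z_1$ has a successor $z'$ on a cycle, and $z_1R^ny$. By $(n,1)$ again, $yRz'$. So there is a path of length $n$ from $w$ whose first step is to $y$. Its last point sees $y$, and therefore $yR^ny$.

Now let $wR^nz$. Successors of $w$ are successors of $z$ by $(n,1)$. If $zRy$, applying the first paragraph along the path from $w$ to $y$ gives $yR^ny$. Going round this cycle $j-2$ times, we have $wR^{1+n(j-1)}y$, and $n$ applications of $(0,j)$ give $wRy$.
\end{proof}

\section{The Network Model Construction}\label{networks}
\subsection{Derivability in Networks}
Fix a logic $\Lg$. Trees have their edges directed away from the root $r$. A node is \emph{under} $w$ if it is $w$ or a descendant of $w$.

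\begin{defn}
A \emph{network} $N$ is a tree together with, for each node $w$, a set $D(w)$ of parameters and a set $\Gamma(w)$ of $D(w)$-sentences. Each parameter $a$ that is used must have a \emph{home}, that is, a node $y$ such that $a\in D(w)$ exactly when $w$ is under $y$. Nodes are drawn from a fixed countable supply, and infinitely many nodes and parameters must remain unused.
\end{defn}

Let $P(y)$ be the set of parameters with home $y$. The expression $w:\psi$ always presupposes that $\psi$ is a $D(w)$-sentence, and $N+w:\psi$ is the result of adding $\psi$ to $\Gamma(w)$. We write $N\subseteq N'$ if the tree of $N$ is a subtree of that of $N'$ with the same root, and $D(w)\subseteq D'(w)$ and $\Gamma(w)\subseteq\Gamma'(w)$ for all nodes $w$ of $N$. A network is \emph{finite} if its tree and all its sets are finite.

In a finite network $T$, define
\[\theta_w=\bigwedge\Gamma(w)\land\bigwedge_{y\text{ a child of }w}\Dm\exists P(y)\,\theta_y,\]
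and let $\theta_w^{-y}$ omit the conjunct for the child $y$. For $t$ under $w$ and a $D(t)$-sentence $\phi$, define
\[[t,t]\phi=\theta_t\to\phi,\qquad [w,t]\phi=\theta_w^{-y}\to\B\forall P(y)\,[y,t]\phi\quad(w\neq t),\]
where $y$ is the child of $w$ on the path to $t$. Both $\theta_w$ and $[w,t]\phi$ are $D(w)$-sentences.

\begin{defn}
For finite $T$, we write $T\vdash t:\phi$ if $\vdash_\Lg[r,t]\phi$. In general, $N\vdash t:\phi$ means that $T\vdash t:\phi$ for some finite $T\subseteq N$.
\end{defn}

The two parts of the definition agree by the next lemma.

\begin{lem}[Weakening]
If $T\subseteq T'$ are finite and $T\vdash t:\phi$, then $T'\vdash t:\phi$.
\end{lem}
\begin{proof}
Mark the objects computed in $T'$ with primes. We show by induction from the leaves of $T$ that $\vdash\theta'_w\to\theta_w$ and $\vdash[w,t]\phi\to[w,t]'\phi$. Let $y$ be a child of $w$. The sentences $\exists P(y)\theta_y$ and $\forall P(y)[y,t]\phi$ are $D(w)$-sentences, so they contain no member of $P'(y)$. The induction hypothesis and generalization therefore give
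\[\vdash\exists P'(y)\theta'_y\to\exists P(y)\theta_y\qquad\text{and}\qquad\vdash\forall P(y)[y,t]\phi\to\forall P'(y)[y,t]'\phi.\]
Regularity completes the step.
\end{proof}

Any finitely many finite subnetworks of $N$ lie in a common one in which each parameter has the same home as in $N$. So it will suffice to prove the rules below for finite networks.

\begin{lem}[Cut]
If $N\vdash z:\psi$ and $N+z:\psi\vdash t:\phi$, then $N\vdash t:\phi$.
\end{lem}
\begin{proof}
Mark the objects computed in $N+z:\psi$ with $+$. We prove the following, for all $w$ at which they are defined, by induction from the leaves:
\begin{enumerate}[(a)]
\item $\vdash(\theta_w\to[w,t]\phi)\to[w,t]\phi$;
\item $\vdash\theta_w\land[w,z]\psi\to\theta_w^+$;
\item $\vdash[w,z]\psi\land[w,t]^+\phi\to[w,t]\phi$.
\end{enumerate}

Part (a) is clear for $w=t$. Otherwise let $y$ be the child towards $t$, and assume $\theta_w\to[w,t]\phi$ and $\theta_w^{-y}$. Then $\Dm\exists P(y)\theta_y\to\B\forall P(y)[y,t]\phi$. By $\mathbf{FS1}$ we obtain $\B\forall P(y)(\theta_y\to[y,t]\phi)$, and the induction hypothesis gives $\B\forall P(y)[y,t]\phi$.

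Part (b) is clear for $w=z$. Otherwise let $y$ be the child towards $z$. The antecedent gives $\theta_w^{-y}$, $\Dm\exists P(y)\theta_y$ and $\B\forall P(y)[y,z]\psi$. Hence it gives $\Dm\exists P(y)(\theta_y\land[y,z]\psi)$, and the induction hypothesis applies.

For (c), suppose first that $z$ and $t$ are under the same child $y$ of $w$. Then all three brackets have the antecedent $\theta_w^{-y}$, and we use the induction hypothesis beneath $\B\forall P(y)$. In the remaining case, $[w,t]^+\phi$ and $[w,t]\phi$ have the same consequent. By (a) we may assume $\theta_w$. By (b) we then have $\theta_w^+$, which implies the antecedent of $[w,t]^+\phi$.

The lemma is (c) for $w=r$.
\end{proof}

\begin{lem}\label{rules}
The following hold in every network.
\begin{enumerate}[\normalfont(1)]
\item The set of $\psi$ with $N\vdash w:\psi$ includes $\Gamma(w)$ and contains every $D(w)$-sentence that it entails in $\Lg$.
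\item Let $y$ be a child of $w$ and $\psi$ a $D(w)$-sentence. If $N\vdash w:\B\psi$, then $N\vdash y:\psi$. If $N\vdash y:\psi$, then $N\vdash w:\Dm\psi$.
\item $N+w:\bot\vdash t:\phi$. If $N+w:\psi\vdash t:\phi$ and $N+w:\chi\vdash t:\phi$, then $N+w:\psi\lor\chi\vdash t:\phi$.
\item Suppose $N\nvdash t:\phi$. This remains so if, for $\exists x\psi(x)\in\Gamma(w)$, we add a new parameter $a$ with home $w$ and put $\psi(a)$ in $\Gamma(w)$. It also remains so if, for $\Dm\psi\in\Gamma(w)$, we add a new child $y$ of $w$ with $D(y)=D(w)$ and $\Gamma(y)=\{\psi\}$.
\item If $N+w:\psi\vdash w:\chi$, then $N\vdash w:\psi\to\chi$. If $w:\psi(a)$ is derivable after adding a new parameter $a$ with home $w$, then $N\vdash w:\forall x\psi(x)$. If $y:\psi$ is derivable after adding a new child $y$ of $w$ with $D(y)=D(w)$ and $\Gamma(y)=\varnothing$, then $N\vdash w:\B\psi$.
\end{enumerate}
\end{lem}
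\begin{proof}
(1) The operation $[r,w]$ is composed of operations of the form $\alpha\to(\cdot)$ and $\B\forall P(\cdot)$. These preserve theorems, provable implications and finite conjunctions.

(2) The sentence $[w,y]\psi$ is a theorem when computed in $N+w:\B\psi$, and so is $[w,w]\Dm\psi$ when computed in $N+y:\psi$. The corresponding brackets at the root are then theorems as well. Apply Cut.

(3) Let $z$ be the last node common to the paths from $r$ to $w$ and to $t$. A sentence added at $w$ affects only the antecedent of $[z,t]\phi$, where it occurs beneath $\land$, $\exists$ and $\Dm$. These preserve $\bot$ and distribute over $\lor$. So with $\bot$ added, $[z,t]\phi$ is a theorem. With $\psi\lor\chi$ added, it follows from the two versions with $\psi$ and with $\chi$ added. Pass up to the root as in (1).

(4) In the first case $\theta_w$ gains the conjunct $\psi(a)$. The parameter $a$ occurs nowhere else, and $\exists x\psi(x)$ is already a conjunct. So $\exists P(w)\theta_w$ is unchanged up to equivalence, and so is $\forall P(w)[w,t]\phi$ if $t$ is under $w$. If $w=r$, use generalization. In the second case $\theta_w$ gains a conjunct that it already has.

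(5) In the three cases the premise concerns $\theta_w\land\psi\to\chi$, $\theta_w\to\psi(a)$ and $\theta_w\to\B(\top\to\psi)$, respectively. In the second, $a$ is universally quantified at $w$, or can be generalized if $w=r$. Each of these yields the required bracket at $w$.
\end{proof}

\subsection{Lifting and Saturation}
To \emph{lift} a parameter is to move its home to the parent node. The edge from $w$ to a child $y$ is \emph{tight} if there is a parameter-free $\beta$ such that $N\vdash y:\beta$, and $N\vdash w:\xi$ for every instance $\xi$ of $\BF^\beta$ that is a $D(w)$-sentence.

\begin{lem}\label{lift}
Suppose that $N\nvdash t:\phi$, the edge from $w$ to $y$ is tight, and $a$ has home $y$. If $N'$ results from lifting $a$, then $N'\nvdash t:\phi$.
\end{lem}
\begin{proof}
Suppose that a finite $T'\subseteq N'$, in which $a$ has home $w$ and $y$ is present, derives $t:\phi$. Let $T\subseteq N$ be the same network with the home of $a$ at $y$. By Weakening and Cut, we may add $\beta$ to $\Gamma(y)$, and an instance of $\BF^\beta$ to $\Gamma(w)$, in both networks. Let $P$ be the set of the other parameters with home $y$. Note that $a$ occurs only in sentences at nodes under $y$, and in $\phi$ only if $t$ is under $y$.

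If $t$ is not under $y$, add the instance
\[\Dm(\beta\land\exists a\exists P\,\theta_y)\to\exists a\Dm\exists P\,\theta_y.\]
Since $\beta$ is a conjunct of $\theta_y$, we get $\vdash\theta_w\to\exists a\,\theta'_w$. If $t$ is under $w$, we likewise get $\vdash\forall a[w,t]'\phi\to[w,t]\phi$.

If $t$ is under $y$, add the instance
\[\forall a\B\forall P[y,t]\phi\to\B(\beta\to\forall a\forall P[y,t]\phi).\]
Since $\beta$ is a conjunct of the antecedent of $[y,t]\phi$, we again get $\vdash\forall a[w,t]'\phi\to[w,t]\phi$.

In either case, passing up to the root (or generalizing on $a$ if $w=r$) gives $T\vdash t:\phi$. This is a contradiction.
\end{proof}

\begin{prop}[Saturation]\label{sat}
If $N\nvdash t:\phi$, there is $N'\supseteq N$ with $N'\nvdash t:\phi$ in which:
\begin{enumerate}[\normalfont(S1)]
\item each $\Gamma(w)$ contains every $\psi$ such that $w:\psi$ is derivable, omits $\bot$, contains a disjunct of each of its disjunctions, and contains an instance of each of its existential sentences;
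\item if $\Dm\psi\in\Gamma(w)$, then $\psi\in\Gamma(y)$ for some child $y$ of $w$;
\item $D(w)=D(y)$ whenever the edge from $w$ to $y$ is tight.
\end{enumerate}
If {\normalfont(S2)} is waived at the root, we can arrange that the root gains no children.
\end{prop}
\begin{proof}
Reserve infinitely many unused nodes and parameters, never to be used. List all pairs $(w,\psi)$ and all parameters $a$ as tasks, each infinitely often. We build an increasing sequence of networks, none of which derives $t:\phi$.

At a task $(w,\psi)$, add $w:\psi$ if this makes sense and leaves $t:\phi$ underivable. If it is added and $\psi$ begins with $\exists$ or $\Dm$, add a witness by Lemma \ref{rules}(4). For the last sentence of the proposition, omit the $\Dm$-witnesses at the root. At a task $a$, lift $a$ if this makes sense and leaves $t:\phi$ underivable.

Homes only move towards the root, so the union $N'$ is a network. Each finite subnetwork of $N'$ is included in a member of the sequence, so $N'\nvdash t:\phi$. The witness conditions hold by construction. If a $D(w)$-sentence $\psi$ is missing from $\Gamma(w)$ in $N'$, it was refused at some step, and so $N'+w:\psi\vdash t:\phi$. The rest of (S1) now follows from Cut and Lemma \ref{rules}(3). Similarly, if the final home of $a$ is $y\neq r$, then lifting $a$ in $N'$ makes $t:\phi$ derivable. By Lemma \ref{lift}, the edge into $y$ is not tight. This proves (S3).
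\end{proof}

\subsection{The Network Model}
We carry out the construction for a broader class of Horn conditions.

\begin{defn}
A \emph{tree clause} is a finite tree $T$ with two distinguished nodes $u,v$, possibly equal. A relation $R$ satisfies it if $h(u)Rh(v)$ for every homomorphism $h$ from $T$ to $R$. Regard $T$ as a network with no sentences, in which any parameters have their home at the root. The \emph{axioms} of the clause are
\[[r,v]\phi\ \text{ computed in }\ T+u:\B\phi,\qquad\text{and}\qquad[r,u]\Dm\phi\ \text{ computed in }\ T+v:\phi.\]
\end{defn}

The pair $(n,k)$ is the clause whose tree consists of two paths from the root, of lengths $n$ and $k$. Its axioms are equivalent to the two halves of $\G_{n,k}$. Let $H$ be a set of tree clauses, possibly together with $\ser$. We define $H$-frames and $\fofs(H)$ as before, and assume that $\Lg\supseteq\fofs(H)$.

For a network $N$, let $R_N$ be the least relation that includes the tree edges and satisfies the clauses of $H$. For nodes $w,v$ with $C\subseteq D(w)\cap D(v)$, write $w\to_Cv$ if, for every $C$-sentence $\psi$,
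\[\B\psi\in\Gamma(w)\ \Rightarrow\ \psi\in\Gamma(v)\qquad\text{and}\qquad\psi\in\Gamma(v)\ \Rightarrow\ \Dm\psi\in\Gamma(w).\]

\begin{lem}\label{canon}
Let $N$ satisfy {\normalfont(S1)}. On the set of nodes $w$ with $C\subseteq D(w)$, the relation $\to_C$ includes the tree edges and satisfies the clauses of $H$. In particular, $R_N$ is included in $\to_{D(r)}$.
\end{lem}
\begin{proof}
Tree edges are covered by Lemma \ref{rules}(2). Let $h$ be a homomorphism from the tree of a clause $(T,u,v)$ to $\to_C$, and suppose that $\B\psi\in\Gamma(h(u))$ for a $C$-sentence $\psi$. Compute in $T+u:\B\psi$. Induction from the leaves shows $\theta_z\in\Gamma(h(z))$ for all $z$. The axiom $[r,v]\psi$ lies in $\Gamma(h(r))$. Descending the path to $v$, we obtain $[z,v]\psi\in\Gamma(h(z))$ at each of its nodes $z$, and finally $\psi\in\Gamma(h(v))$. The same argument with the other axiom shows that $\psi\in\Gamma(h(v))$ implies $\Dm\psi\in\Gamma(h(u))$.
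\end{proof}

\begin{defn}
A network is \emph{adequate} if it satisfies (S1) and:
\begin{enumerate}[({A}1)]
\item if $\Dm\psi\in\Gamma(w)$, then $\psi\in\Gamma(v)$ for some $v$ with $wR_Nv$;
\item if $wR_Nv$, then $D(w)\subseteq D(v)$ and $w\to_{D(w)}v$.
\end{enumerate}
Write $N\sqsubseteq N'$ if the node set, the relation $R_N$, and the sets $D(w)$ and $\Gamma(w)$ of $N$ are included in their counterparts in $N'$. A set $\mathcal K$ of adequate networks is \emph{rich} if, for every network $N$ with $N\nvdash t:\phi$, there is $N'\in\mathcal K$ with $N\sqsubseteq N'$ and $\phi\notin\Gamma'(t)$.
\end{defn}

The relation $\sqsubseteq$ does not require the tree itself to be preserved, and we will use this freedom in type II.

The \emph{network model} of a rich set $\mathcal K$ is staged. Its stages are the members of $\mathcal K$ ordered by $\sqsubseteq$, where we identify networks that are $\sqsubseteq$-equivalent. The graph at $N$ is $R_N$. The domain at $(N,w)$ consists of $D(w)$ and the constants of $\sigma$, each naming itself. An atomic sentence, including an identity, is true at $(N,w)$ if it lies in $\Gamma(w)$.

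This is a model. Domains grow along $R$ by (A2), and the identity axioms make $\asymp$ a congruence. It is based on an $H$-frame: the clauses hold by the definition of $R_N$, and if $\ser\in H$ then every $\Gamma(w)$ contains $\Dm\top$, so (A1) gives seriality. If $\mathbf{NI}$ or $\mathbf{ND}$ is present, its frame condition follows from (A2).

\begin{lem}[Truth]
For $N\in\mathcal K$ and every $D(w)$-sentence $\phi$, we have $(N,w)\Vdash\phi$ if and only if $\phi\in\Gamma(w)$.
\end{lem}
\begin{proof}
We use induction on the number of logical symbols. The cases of $\bot$, $\land$, $\lor$ and $\exists$ follow from (S1), and that of $\Dm$ from (A1) and (A2). If an implication, a universal sentence or a boxed sentence lies in $\Gamma(w)$, it does so at every later stage. It is then true by (S1), (A2) and the induction hypothesis.

Suppose that such a sentence is missing from $\Gamma(w)$. By (S1) it is not derivable at $w$, so we can apply Lemma \ref{rules}(5) and richness.
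\begin{itemize}
\item For $\psi\to\chi$, we obtain $N'\sqsupseteq N$ with $\psi\in\Gamma'(w)$ and $\chi\notin\Gamma'(w)$.
\item For $\forall x\psi(x)$, we obtain $N'\sqsupseteq N$ and $a\in D'(w)$ with $\psi(a)\notin\Gamma'(w)$.
\item For $\B\psi$, we obtain $N'\sqsupseteq N$ and $y$ with $wR_{N'}y$ and $\psi\notin\Gamma'(y)$.
\end{itemize}
In each case the induction hypothesis shows that the sentence is false at $(N,w)$.
\end{proof}

\begin{thm}\label{exist}
If there is a rich set, then $\Lg$ is strongly complete for staged $H$-frames.
\end{thm}
\begin{proof}
If $\Gamma\nvdash_\Lg\phi$, then the one-node network with $D(r)=\varnothing$ and $\Gamma(r)=\Gamma$ does not derive $r:\phi$. Apply richness and the Truth Lemma.
\end{proof}

\section{Completeness}\label{complete}
\subsection{Extensions by the Barcan Formulas}
\begin{thm}\label{barcan}
For every set $H$ of tree clauses, with or without $\ser$, the logic $\fofs(H)\oplus\BF$ is sound and strongly complete for the $H$-frames in which $wRv$ implies $d(w)=d(v)$. Staged frames suffice.
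\end{thm}
\begin{proof}
The first Barcan formula is clearly valid on these frames. For the second, let $w\Vdash\forall x\B\phi$, $w\I w'Rv\I v'$ and $a\in d(v')$. By (FC1), $w''Rv'$ for some $w''\succcurlyeq w$. Then $a\in d(w'')$, so $v'\Vdash\phi(a)$.

For the axioms of a clause, observe the following. If a bracket $[z,t]\phi$ without quantified parameters fails at a world, then there is a homomorphism $h$ from the subtree at $z$ to $R$ such that $h(z)$ is $\I$-above that world, each $\Gamma(y)$ is true at $h(y)$, and $\phi$ is false at $h(t)$. This follows by induction on the distance from $z$ to $t$. The image of the child towards $t$ is joined to a suitable image of $z$ by (FC1), and the other branches are supplied by persistence of the antecedent. Since $h(u)Rh(v)$, neither axiom can fail.

For completeness, note that every edge is tight. So Proposition \ref{sat} produces networks in which $D$ is constant, and these are adequate by (S2) and Lemma \ref{canon}. The adequate networks with constant $D$ thus form a rich set, whose network model has the required domains.
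\end{proof}

This also reduces consequence over expanding domains to derivability. Let $E$ be a new unary predicate, let $\phi^E$ be $\phi$ with its quantifiers relativized to $E$, and let $\Delta$ consist of the sentences $E(c)$ for $c$ in $\sigma$ and $\B^i\forall x(E(x)\to\B E(x))$ for $i\geq0$.

\begin{cor}\label{rel}
Without $\mathbf{NI}$ and $\mathbf{ND}$, a sentence $\phi$ is a consequence of $\Gamma$ over $H$-frames if and only if $\Delta\cup\Gamma^E\vdash\phi^E$ in $\fofs(H)\oplus\BF$.
\end{cor}
\begin{proof}
Given a countermodel to the consequence, enlarge every domain to the union of all domains, extend $\asymp$ by equality, and interpret $E$ by the old domains. This refutes the derivability claim. Conversely, if derivability fails, take a countermodel from Theorem \ref{barcan} and pass to the submodel generated by the refuting world. By $\Delta$ and (FC1), the extension of $E$ contains the constants and grows along $R$ throughout this submodel. Take these extensions as the new domains.
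\end{proof}

\subsection{Type I}
From now on $H$ is a set $S\subseteq\nats^2\cup\{\ser\}$. If $N$ satisfies (S1) and (S2), then $R_N$ is an $S$-relation. By Lemma \ref{canon}, if $w$ begins an infinite $R_N$-path, then $\Dm^i\top\in\Gamma(w)$ for all $i$.

\begin{lem}\label{adequate}
Let $N$ satisfy {\normalfont(S1)} and {\normalfont(S2)}. Suppose that $D(u)=D(r)$ whenever $(n,k)\in S$, $n\geq1$, $wR_N^nu$ and $wR_N^kv$. Then $N$ is adequate.
\end{lem}
\begin{proof}
Let $Q$ be the set of edges of $R_N$ that satisfy (A2). It includes the tree edges, so it suffices to show that it satisfies each $(n,k)\in S$. Let $wQ^nu$ and $wQ^kv$. We have $D(u)=D(w)$: this is trivial if $n=0$, and otherwise $D(w)\subseteq D(u)=D(r)\subseteq D(w)$. Hence $D(u)\subseteq D(v)$. Both paths are paths of $\to_{D(w)}$, so $u\to_{D(u)}v$ by Lemma \ref{canon}.
\end{proof}

\begin{thm}\label{typeone}
If $S$ is of type I, then $\fofs(S)$ is strongly complete for staged $S$-frames.
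\end{thm}
\begin{proof}
By Proposition \ref{sat} and Theorem \ref{exist}, it suffices to show that a network $N$ satisfying (S1)--(S3) is adequate. We verify the hypothesis of Lemma \ref{adequate}. Let $(n,k)\in S$ with $n\geq1$, and let $wR_N^nu$ and $wR_N^kv$.

If $k=0$, then $u$ lies on a cycle. If $k\geq1$, then $S$ is not shallow and contains a pair $(l,0)$, so Lemma \ref{deep} applies. In both cases $u$ begins an infinite path, and Lemma \ref{bf} shows that the logic contains $\BF^\beta$ for some $\beta=\Dm^i\top$. Every node on the tree path from $r$ to $u$ begins an infinite path, and so its theory contains $\beta$. All edges of this path are therefore tight, and $D(u)=D(r)$ by (S3).
\end{proof}

\begin{cor}
First-order $\mathsf{MIPC}$, that is, $\fofs\oplus\{\mathbf T,\mathbf B,\mathbf 4\}$, is sound and strongly complete for the frames in which $R$ is an equivalence relation.
\end{cor}

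\subsection{Type II}
Let $S$ be of type II, with $(n,1)\in S$ and $n\geq1$. Put $\Lg=\fofs(S)\oplus\E_n$ and $\tau=\Dm^n\top$. In this case the frame conditions can force two children of the root to share individuals that the root lacks. Lifting cannot achieve this, so we first move one child beneath the other.

Suppose that a network has a tree path $r,z_1,\dots,z_n$, and that $y\neq z_1$ is a child of $r$. To \emph{move} $y$ is to make it a child of $z_n$ instead, keeping all homes and sentences.

\begin{lem}\label{move}
If $N\nvdash t:\phi$, and $N'$ results from moving all children of $r$ other than $z_1$, then $N'\nvdash t:\phi$ and $N\sqsubseteq N'$.
\end{lem}
\begin{proof}
By Lemma \ref{same}, each moved child is an $R_{N'}$-successor of $r$. So $R_N\subseteq R_{N'}$, and $N\sqsubseteq N'$.

A finite subnetwork involves only finitely many moves. It therefore suffices to consider a finite $T$ and the result $T'$ of moving one child $y$. Let $T_0$ be $T$ with the subtree at $y$ deleted, and suppose that $T'\vdash t:\phi$, where $\phi$ is a $D(t)$-sentence of $T$.

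If $t$ is not under $y$, let $\alpha$ be the $D(r)$-sentence $\Dm\exists P(y)\theta_y$. Our supposition says that $T_0+z_n:\alpha\vdash t:\phi$. Now $T\vdash r:\alpha$, so $T\vdash r:\B^n\alpha$ by $\G_{n,1}$, and $T\vdash z_n:\alpha$ by Lemma \ref{rules}(2). Weakening and Cut give $T\vdash t:\phi$.

If $t$ is under $y$, let $\alpha$ be the $D(r)$-sentence $\B\forall P(y)[y,t]\phi$. Our supposition says that $T_0\vdash z_n:\alpha$. Hence $T_0\vdash r:\Dm^n\alpha$, and $T_0\vdash r:\alpha$ by $\G_{n,1}$. This says that $T\vdash t:\phi$.
\end{proof}

\begin{thm}\label{typetwo}
$\fofs(S)\oplus\E_n$ is strongly complete for staged $S$-frames.
\end{thm}
\begin{proof}
We show that the adequate networks form a rich set. Given a network that does not derive $t:\phi$, saturate it to obtain $N_1$.

Suppose first that $\tau\notin\Gamma_1(r)$. Then $r$ begins no infinite path, and so no node does. Every pair $(n',k')\in S$ with $n'\geq1$ is mixed. By Lemma \ref{deep}, the hypothesis of Lemma \ref{adequate} holds vacuously, and $N_1$ is adequate.

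Now suppose that $\tau\in\Gamma_1(r)$. By (S2) there is a tree path $r,z_1,\dots,z_n$. Apply Lemma \ref{move}, and then saturate without adding children to the root. We obtain $N\sqsupseteq N_1$, not deriving $t:\phi$, in which $z_1$ is the only child of $r$. It satisfies (S1) and (S3), and it satisfies (S2) away from the root. We check that $N$ is adequate.

By Lemma \ref{tau}(2), every $\Gamma(w)$ contains $\tau$ and all the sentences $\Dm^i\top$. Let $y\neq r$, and let $\psi\in\Lg^-$ be a $D(y)$-sentence. By Lemma \ref{tau}(3), the universal closure $\psi'$ of $\psi$ with respect to its parameters is in $\Lg^-$. So $\B\psi'$ lies in the theory of the parent of $y$, and $\psi\in\Gamma(y)$. Thus all theorems of $\Lg^-$ that are $D(y)$-sentences lie in $\Gamma(y)$. By Lemma \ref{bf}, applied to $\Lg^-$, every edge between nodes other than $r$ is tight. Hence these nodes have a common parameter set $C$.

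Condition (A1) needs checking only at $r$. If $\Dm\psi\in\Gamma(r)$, then $\Dm\psi\in\Gamma(z_n)$ by $\G_{n,1}$. So $\psi\in\Gamma(y)$ for a child $y$ of $z_n$, and $rR_Ny$ by Lemma \ref{same}.

For edges leaving $r$, condition (A2) is Lemma \ref{canon}. For the other edges, put $r^*=z_n$ and $w^*=w$ for $w\neq r$, and define
\[wQv\iff v\neq r\text{ and }w^*\to_Cv.\]
It suffices to prove $R_N\subseteq Q$. Every pair in $S$ has a positive second coordinate, so Lemma \ref{canon} shows that $Q$ satisfies all these pairs. It also shows that $Q$ contains each tree edge other than the one from $r$ to $z_1$. For that edge we need $z_n\to_Cz_1$. Recall that $\Gamma(z_1)$ contains all instances of $\G_{n-1,0}$ that are $C$-sentences. If $\B\psi\in\Gamma(z_n)$, then $\Dm^{n-1}\B\psi\in\Gamma(z_1)$, so $\psi\in\Gamma(z_1)$. If $\psi\in\Gamma(z_1)$, then $\B^{n-1}\Dm\psi\in\Gamma(z_1)$, so $\Dm\psi\in\Gamma(z_n)$.
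\end{proof}

\section{Incompleteness}\label{incomplete}
Say that a sentence \emph{holds} in a model if it is true at each world under every assignment of elements of that world's domain to its constants. The sentences that hold in a model form a logic. In the countermodels below, $\asymp$ is equality, so $\mathbf{NI}$ and $\mathbf{ND}$ hold.

We will also use the fact that every $\I$-upward closed set $Y$ of worlds is the truth set of an atomic sentence $p_Y$ in some model on the same frame. Indeed, let a unary predicate be true of everything at the worlds in $Y$, and of nothing elsewhere.

\subsection{Type II}
\begin{prop}\label{inctwo}
Let $S$ be of type II, with $(n,1)\in S$ and $n\geq1$. Then $\E_n$ is valid on every frame that validates $\fofs(S)$, but it is not derivable in $\fofs(S)$.
\end{prop}
\begin{proof}
Take a model on such a frame. By (FC1) and persistence, it suffices to show the following: if $w\Vdash\Dm^n\top$, $wRy$, $a\in d(y)$ and $y\Vdash\B^n\phi(a)$, then $y\Vdash\phi(a)$. Let $Y$ be the set of worlds at which $a$ exists and $\phi(a)$ is true. Then $\B^np_Y$ is true at $y$, and Lemma \ref{tau}(2) gives $y\in Y$.

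For underivability, take the worlds $\nats$, with $\I$ equality and $R$ the relation $<$. Let $d(i)$ be the set of integers $\leq i$, and let the constants denote $0$. At $i$, let $P$ be true of everything except $i$, and let all other predicates be empty. Then $\E_n$ fails at $0$, since $\B^nP(1)$ is true at world $1$ and $P(1)$ is false there.

Let $i<j,j'$, and fix a finite subset of $d(i)$. Choose a permutation of $\mathbb Z$ that fixes this subset and sends each $b\geq j$ to $b+j'-j$. It induces an isomorphism between the submodels generated by $j$ and $j'$. So a sentence $\phi$ with names from $d(i)$ has the same truth value at all worlds after $i$. For $k'\geq1$ and any $n'$, each of $\B^{k'}\phi$, $\Dm^{k'}\phi$, $\Dm^{n'}\B\phi$ and $\B^{n'}\Dm\phi$ has that value at $i$. Therefore $\ser$ and all $\G_{n',k'}$ with $k'\geq1$ hold, and so does $\fofs(S)$.
\end{proof}

\subsection{Type III}
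The \emph{width} of a sentence is the number of occurrences of $\Dm$ in it that are not in the scope of a modal operator. A \emph{substitution instance} is obtained by substituting formulas for predicate symbols other than $\approx$, and constants for constants. An \emph{axiom scheme} is the set of substitution instances of a sentence, or any part of that set containing the sentence. We show that in type III any complete axiomatization needs schemes of unbounded width.

For a mixed pair $(n,k)$, unary predicates $P_1,\dots,P_m,Q$, and $A=Q(c)$, let
\[\xi_m=\Big(\bigwedge_{i=1}^m\Dm\big(\Dm^{n-1}\top\land\exists x(\Dm^nP_i(x)\to A)\big)\ \land\ \Dm^k\forall x_1\dots\forall x_m\bigvee_{i=1}^mP_i(x_i)\Big)\to\Dm A.\]

\begin{lem}\label{xivalid}
$\xi_m$ is valid on every frame that validates $\G_{n,k}$.
\end{lem}
\begin{proof}
Let the antecedent be true at $w$. Choose paths $wRu_iR^{n-1}u_i'$ and elements $a_i\in d(u_i)$ with $u_i\Vdash\Dm^nP_i(a_i)\to A$. Choose $v$ with $wR^kv$ at which the universal sentence is true.

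Let $Y$ be the set of worlds at which $a_i$ exists. Then $\Dm^n\B p_Y$ is true at $w$, so $\B^kp_Y$ is too, and $a_i\in d(v)$. As this holds for all $i$, we have $v\Vdash P_i(a_i)$ for some $i$. Now let $Y$ be the set of worlds at which $a_i$ exists and $P_i(a_i)$ is true. Then $\Dm^kp_Y$ is true at $w$, so $\Dm p_Y$ is true at $u_i'$. Hence $u_i\Vdash\Dm^nP_i(a_i)$, so $u_i\Vdash A$ and $w\Vdash\Dm A$.
\end{proof}

\begin{lem}\label{template}
If $S$ is of type III, there are a mixed pair $(n,k)\in S$, an $S$-relation $R_0$ on a set $X$, and points $wR_0u$, such that:
\begin{enumerate}[\normalfont(i)]
\item $w$ has no predecessor;
\item $u$ begins a path of length $n-1$, and $w$ begins a path of length $k$;
\item there is no $(0,j)\in S$ with $j\geq2$ and $wR_0^ju$.
\end{enumerate}
\end{lem}
\begin{proof}
If $S$ is shallow, take a witnessing pair, and restrict the witnessing acyclic relation to a path $w,u,\dots$ of length $\max(n,k)$. A failure of (i) or (iii) would create a cycle.

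Otherwise $S$ has a mixed pair and no pair $(l,0)$, and any of its mixed pairs will serve. Since $S$ is not of type II, one of two cases applies. If $S$ has no pair $(0,j)$ with $j\geq2$, take $R_0=\{(w,u),(u,u)\}$. If $S$ has no mixed pair $(n',1)$, take $R_0=\{(w,u),(w,z),(u,z),(z,z)\}$. Both relations are serial. The first satisfies every pair with second coordinate at least $1$. The second satisfies $(0,1)$ and every pair with second coordinate at least $2$. Conditions (i)--(iii) are clear.
\end{proof}

Fix such data and a number $m\geq2$. We build a model $M_m$ whose bottom world sees $m$ kinds of witnesses. Any $m-1$ of these kinds can coexist at one stage, but all $m$ cannot.

A \emph{stage} is a function $s$ from a subset of $\nats$ to $\{0,\dots,m\}$ such that $s^{-1}(0)$ and $\nats\setminus\dom s$ are infinite, and $s$ omits at least one of the values $1,\dots,m$. Put $s\leq s'$ if $\dom s\subseteq\dom s'$ and $s'(a)\in\{s(a),0\}$ for all $a\in\dom s$. Above any stage there is a stage taking any prescribed value: reset all values to $0$ and add one new argument.

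The \emph{inner worlds} of $M_m$ are the triples $(s,a,z)$ with $a\in\dom s$ and $z\in X\setminus\{w\}$. They are related by
\[(s,a,z)\I(s',a,z)\ \text{ if }s\leq s',\qquad(s,a,z)R(s,a',z')\ \text{ if }zR_0z'.\]
They form a staged $S$-frame. The domain at $(s,a,z)$ is $\dom s\cup\{*\}$, and all constants denote the extra element $*$. At this world, $P_i$ is true of every element except those $b$ with $s(b)=i$. The predicate $Q$ is true of everything if $z=u$ and $s(a)=0$, and of nothing otherwise. Other predicates are empty.

Call $(s,a,z)$ an \emph{entry} if $wR_0z$, and call an entry \emph{live} unless $z=u$ and $s(a)=0$. We complete $M_m$ with two worlds $r_0\prec r_1$, each with domain $\{*\}$ and all predicates empty. The world $r_0$ sees the live entries, and $r_1$ sees all entries. Conditions (FC1) and (FC2) are immediate, and the predicates grow along $\I$.

\begin{lem}\label{refute}
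$\xi_m$ is false at $r_0$.
\end{lem}
\begin{proof}
Given $i$, choose $s$ and $a$ with $s(a)=i$. The entry $(s,a,u)$ is live and satisfies $\Dm^{n-1}\top$. If $\Dm^nP_i(a)$ is true at $(s',a,u)$ for some $s'\geq s$, then $s'(a)=0$, and so $A$ is true there. This verifies the $i$th conjunct of the antecedent.

Since every stage omits a positive value, $\forall x_1\dots\forall x_m\bigvee_iP_i(x_i)$ is true at every inner world. By (ii), $r_0$ begins a path of length $k$. So the antecedent is true at $r_0$. But $A$ is false at every live entry.
\end{proof}

\begin{lem}\label{homog}
Let $\psi$ be a sentence in which every name denotes $*$. If $(s,a,z)\Vdash\psi$ and $s'(a')\in\{s(a),0\}$, then $(s',a',z)\Vdash\psi$.
\end{lem}
\begin{proof}
Choose a permutation $\pi$ of $\nats$ that sends $a$ to $a'$ and sends the rest of $\dom s$ into $s'^{-1}(0)$. This is possible because $s'^{-1}(0)$ and the complements of both domains are infinite. The permutation induces an automorphism of the inner part of $M_m$ that fixes $*$ and sends $(s,a,z)$ to $(s\pi^{-1},a',z)$. Since $s\pi^{-1}\leq s'$, persistence finishes the proof.
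\end{proof}

\begin{lem}\label{small}
If $\chi$ has width less than $m$ and is valid on all $S$-frames, then every substitution instance of $\chi$ holds in $M_m$.
\end{lem}
\begin{proof}
An inner world generates an $S$-frame. On that frame we can reinterpret each predicate by the formula substituted for it, so the instance is true there under any assignment.

At $r_0$ and $r_1$ the only assignment sends every constant to $*$. Let $M$ be $M_m$ with the predicates reinterpreted by the substituted formulas under this assignment. We must show that $\chi$ is true at $r_0$ and $r_1$ in $M$. Lemma \ref{homog} remains true for $M$, since truth of a sentence in $M$ is truth of its substitution instance in $M_m$.

Consider the occurrences of subformulas of $\chi$ that are not in the scope of a modal operator, with their free variables read as $*$. Call these \emph{outer}. For each outer $\Dm\psi$ true at $r_0$, choose a live entry $(s,a,z)$ satisfying $\psi$, and record the value $s(a)$. Fewer than $m$ values are recorded. So there is a stage $s_0$ that takes every recorded value and at least one positive value.

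Define a model $M'$ with the same inner part as $M$, but with new worlds $e_s$ for $s\geq s_0$, and one more world $e$, in place of $r_0$ and $r_1$. Order the $e_s$ as their stages are ordered, and place $e$ strictly below all of them. The world $e_s$ sees the entries of stage $s$, and $e$ sees the live entries of stage $s_0$. The new worlds have domain $\{*\}$. The predicates at $e$ are those of $r_0$ in $M$, and the predicates at $e_s$ are those of $r_1$. Conditions (FC1) and (FC2) are again immediate.

\emph{The frame of $M'$ is an $S$-frame.} It is serial if $R_0$ is, since $s_0$ takes a positive value. Let $g$ send the new worlds to $w$ and $(s,a,z)$ to $z$. This is a homomorphism to $R_0$. Suppose that $(n',k')\in S$, $yR^{n'}y_1$ and $yR^{k'}y_2$. Then $g(y_1)R_0g(y_2)$, so $y_2$ is inner by (i). If $y_1$ is inner too, then the two have the same stage, and $y_1Ry_2$. Otherwise $n'=0$, $y_1=y$, and $y_2$ is an entry of the stage seen by $y$. Then $yRy_2$ can fail only if $y=e$, $g(y_2)=u$ and $k'\geq2$. This is excluded by (iii).

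\emph{Each outer sentence has the same truth value at $e$ as at $r_0$, and the same at $e_s$ as at $r_1$.} We use induction. The map sending $e$ to $r_0$ and each $e_s$ to $r_1$ sends the $\I$-successors of each new world onto those of its image, and all the domains are $\{*\}$. This handles atoms, connectives and quantifiers. The modal cases follow directly from Lemma \ref{homog}, as inner worlds satisfy the same sentences in $M$ and $M'$.
\begin{itemize}
\item At any of these worlds, in either model, $\B\psi$ is true just in case $\psi$ is true at all entries. Indeed, the truth of $\psi$ at $(s,a,z)$ depends only on $z$ and $s(a)$, and every value is taken above any stage.
\item If $\psi$ is true at some entry, then it is true at an entry of any given stage, since every stage takes the value $0$. So $e_s$ and $r_1$ agree on $\Dm\psi$.
\item If $\Dm\psi$ is true at $e$, then it is true at $r_0$, which sees everything that $e$ sees. If it is true at $r_0$, then $s_0$ takes the value recorded for it. So $\psi$ is true at a live entry of stage $s_0$, and $\Dm\psi$ is true at $e$.
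\end{itemize}
Since $\chi$ is true throughout $M'$, it is true at $r_0$ and $r_1$ in $M$.
\end{proof}

\begin{thm}\label{typethree}
If $S$ is of type III, then the logic of $S$-frames is not axiomatizable over $\fofs$ by schemes of bounded width. Moreover, $\fofs(S)$ is Kripke incomplete.
\end{thm}
\begin{proof}
Suppose that a set of sentences valid on $S$-frames has all widths less than $m$, where $m\geq2$. By Lemma \ref{small}, everything derivable from their substitution instances holds in $M_m$. By Lemma \ref{refute}, $\xi_m$ is not derivable, although it is valid on $S$-frames by Lemma \ref{xivalid}.

The schemes $\ser$ and $\G_{n',k'}$ have width at most $2$. So $\xi_3$ is not a theorem of $\fofs(S)$, although it is valid on every frame for that logic.
\end{proof}

\subsection{The Classification}
Combining Propositions \ref{sound} and \ref{inctwo} with Theorems \ref{typeone}, \ref{typetwo} and \ref{typethree}, we obtain our main result.

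\begin{thm}\label{main}
Let $S\subseteq\nats^2\cup\{\ser\}$. The following hold with or without either of $\mathbf{NI}$ and $\mathbf{ND}$.
\begin{enumerate}[\normalfont(1)]
\item If $S$ is of type I, then $\fofs(S)$ is sound and strongly complete for $S$-frames.
\item If $S$ is of type II, then $\fofs(S)$ is Kripke incomplete. For any mixed $(n,1)\in S$, the logic $\fofs(S)\oplus\E_n$ is sound and strongly complete for $S$-frames.
\item If $S$ is of type III, then $\fofs(S)$ is Kripke incomplete, and the logic of $S$-frames is not finitely axiomatizable.
\end{enumerate}
In {\normalfont(1)} and {\normalfont(2)}, staged frames suffice for completeness.
\end{thm}

\begin{cor}
If $nk=0$, then $\fofs\oplus\G_{n,k}$ is strongly complete for its frames. If $nk>0$, then the logic of these frames is not finitely axiomatizable. The same is true in the presence of seriality.
\end{cor}

The only mixed pair among $\mathbf T,\mathbf B,\mathbf 4,\mathbf 5$ is $(1,1)$, and it turns any edge into an edge followed by a loop. So no set of these axioms is shallow. Also, $\E_1$ is equivalent to $\B\forall x(\B\phi\to\phi)$ by $\mathbf{FS1}$. This gives the full picture for the fifteen logics of the modal cube.

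\begin{cor}
The first-order Fischer Servi analogues of the logics of the modal cube divide as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
$\mathsf{K},\mathsf{KD},\mathsf{KT},\mathsf{KB},\mathsf{KDB},\mathsf{KTB},\mathsf{K4},\mathsf{KD4},\mathsf{S4},\mathsf{KB5},\mathsf{S5}$ & strongly complete\\
\hline
$\mathsf{K45},\mathsf{KD45}$ & incomplete; completed by $\B\forall x(\B\phi\to\phi)$\\
\hline
$\mathsf{K5},\mathsf{KD5}$ & incomplete; no finite completion\\
\hline
\end{tabular}
\end{center}
\end{cor}

\section{Future Work}
In type III, Corollary \ref{rel} describes the valid sentences by a translation, but we have not given an explicit infinite list of axioms for them. Such a list would be interesting already for Euclidean frames. It would also be desirable to extend the classification for expanding domains to arbitrary tree clauses. Conditions that demand new worlds between or beyond given ones, such as density and confluence, appear to need a further idea, since our relation $R_N$ only adds edges between existing nodes.

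\end{document}
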